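# Truncated Brown–Peterson spectra are not Thom spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Hopkins–Mahowald theorem, $H\mathbb F_p=BP\langle-1\rangle$ and $H\mathbb Z_{(p)}=BP\langle0\rangle$ are Thom spectra. We prove that for every prime $p$ and every finite $n\ge2$, $BP\langle n\rangle$ is not the Thom spectrum of any spherical fibration over any space. No multiplicative structure is assumed. The same holds for $tmf$ at odd primes. We also show that $BP$ is not a Thom spectrum over any H-space. Finally, we prove a converse to the Hopkins–Mahowald theorem: among all quotients of $BP$ by subsets of $\{p,v_1,v_2,\dots\}$, only $H\mathbb F_p$ and $H\mathbb Z_{(p)}$ are multiplicative Thom spectra.

## 1. Introduction

Fix a prime $p$. A *spherical fibration* is a map $f\colon X\to BGL_1(\mathbb S^\wedge_p)$ from a connected CW complex, and $X^f$ is its Thom spectrum. A spectrum is *a Thom spectrum at $p$* if it is equivalent to some $X^f$ after $p$-completion. By base change, this includes Thom spectra of integral and $p$-local spherical fibrations.

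### Previous results

In height zero, Mahowald [Ma79] and Hopkins realized $H\mathbb F_p$ and $H\mathbb Z_p$ as Thom spectra of double loop maps. Kitchloo [Ki] did the same for $H\mathbb Z/p^k$ with $p^k\ne4$, and Ji [Ji] showed that this is impossible for $H\mathbb Z/4$.

In height one, Mahowald [Ma87] showed that $ko$ and $ku$ are not 2-local Thom spectra of vector bundles, and obtained obstructions for H-maps. Rudyak [Ru] showed that they are not Thom spectra at odd primes. See also [AHL].

Above height one, the results I know of all assume multiplicative structure.

- Priddy showed that $BP$ is not the Thom spectrum of a double loop map. Devalapurkar notes that the argument also applies to $BP\langle n\rangle$ [De, §2.3].
- Angelini-Knoll and Chaminadour [AC] recently used topological Hochschild homology to exclude double loop maps for $BP\langle n\rangle$, $n\geq 2$, at $p=2$.
- Chatham [Ch] showed that $tmf_{(2)}$ is not the Thom spectrum of an H-map on a loop space.

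Devalapurkar [De, §2.3] writes: "We do not know a proof that $BP\langle n\rangle$ is not the Thom spectrum of a spherical fibration over a loop space classified by a H-map for all $n\ge1$ and all primes, but we strongly suspect this to be true."

### New results

Cohomology has coefficients in $\mathbb F_p$ unless stated otherwise, and $A$ is the Steenrod algebra.

**Theorem A.** *Let $1\le n<\infty$ and $(p,n)\neq(2,1)$. There is no spherical fibration $f$, over any space $X$, such that $H^*X^f\cong H^*BP\langle n\rangle$ as $A$-modules.*

At odd primes there is a more general obstruction, which needs no hypothesis on cohomology. Call a map *unital* if it preserves the maps from $S^0$. For a Thom spectrum, this map is the inclusion of a fibre.

**Theorem B.** *Let $p$ be odd. If there are unital maps of spectra $BP\to (X^f)^\wedge_p\to KU^\wedge_p$, then $H^*(X^f;\mathbb Z_p)\to H^*(BP;\mathbb Z_p)$ is surjective. Consequently $tmf$ is not a Thom spectrum at any odd prime, and so it is not a Thom spectrum integrally.*

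The next theorem covers $BP=BP\langle\infty\rangle$ and the pair $(2,1)$. It proves Devalapurkar's conjecture without assuming that $f$ is an H-map.

**Theorem C.** *Let $p$ be any prime and $1\le n\le\infty$. There is no spherical fibration $f$ over an H-space $X$ such that $H^*X^f\cong H^*BP\langle n\rangle$ as $A$-modules.*

For $T\subset\{0,1,2,\dots\}$, put $A_T=A/\sum_{i\in T}AQ_i$, where the $Q_i$ are the Milnor primitives. This is the cohomology of $BP/(v_i:i\notin T)$, with $v_0=p$. Thus $T=\{0,\dots,n\}$ gives $BP\langle n\rangle$, and $T=\{n\}$ gives connective Morava K-theory $k(n)$.

**Theorem D.** *The module $A_T$ is the cohomology of the Thom spectrum of an H-map on a homotopy associative H-space if and only if $T=\emptyset$ or $T=\{0\}$.*

I claim no novelty in height one. The paper does not decide the case of $BP$ over an arbitrary base, nor that of $ku$ or $tmf$ at $p=2$ over an arbitrary base.

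### The idea

If $X^f$ has the cohomology of $BP\langle n\rangle$, then the $2(p^{n+1}-1)$-skeleton of $X$ has only even cohomology. We show that on this skeleton $f$ has the same mod $p$ characteristic classes as a $p$-adic complex vector bundle. Bott's divisibility theorem for Chern classes on spheres then forces $Q_{n+1}$ to kill the Thom class, which is a contradiction.

At odd primes, the comparison with a vector bundle is a cohomological form of work of Adams and Sullivan on the $J$-homomorphism; see [May, Ch. V]. We prove it directly. At $p=2$ the comparison is false in general, and we need an additional argument.

## 2. Preliminaries

At $p=2$ write $\beta=Sq^1$ and $P^j=Sq^{2j}$. Let $\chi$ be the conjugation of $A$, and let $\nu$ be the $p$-adic valuation.

If $H^0X^f\neq0$, the monodromy $\pi_1X\to\mathbb Z_p^\times$ is trivial mod $p$. There is then a Thom class $U$ with $H^*X^f=H^*X\cdot U$. For $\theta\in A$, we write $\theta U/U$ for the corresponding class in $H^*X$. If also $H^1X=0$, the monodromy is trivial, because it takes values in a pro-$p$ group. Then $U$ lifts to a $\mathbb Z_p$-Thom class, also written $U$.

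Let $K^0$ denote $p$-adic K-theory. For a connected finite-dimensional complex $Y$, the elements of $\widetilde K^0(Y)=[Y,BU^\wedge_p]$ have Chern classes in $H^*(Y;\mathbb Z_p)$. Their Chern characters lie in
$$\mathcal H=H^{\rm even}(Y;\mathbb Z_p)[1/p].$$
For $u\in\mathcal H$, let $u_m$ be its component in degree $2m$. The Adams operation $\psi^a$ multiplies $u_m$ by $a^m$. Put $I=\operatorname{ch}\widetilde K^0(Y)$. It is a nilpotent $\mathbb Z_p$-algebra without unit, and it is stable under Adams operations.

Call a finite-dimensional complex or connective spectrum $Z$ *even* if $H^{\rm odd}Z=0$. Then $H^*(Z;\mathbb Z_p)$ is even and torsion-free, and the Atiyah–Hirzebruch spectral sequence for K-theory collapses. We identify $K^0(Z)$ with its image under $\operatorname{ch}$. Let $F^m\subset K^0(Z)$ consist of the elements with no components below degree $2m$. Then $u\mapsto u_m$ identifies $F^m/F^{m+1}$ with $H^{2m}(Z;\mathbb Z_p)$.

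We use three classical facts.

**(F1) Adams integrality** [Ad]. The class $p^j\operatorname{ch}_{j(p-1)}$ on $ku^\wedge_p$ has an integral lift that reduces to $\chi(P^j)\operatorname{ch}_0$. So if $Z$ is even and $u\in F^m$, then $p^ju_{m+j(p-1)}$ is integral and reduces mod $p$ to $\chi(P^j)u_m$.

**(F2) Bott divisibility.** For $V\in\widetilde K^0(S^{2d})$, the class $c_d(V)$ is divisible by $(d-1)!$.

**(F3) The $p$-adic zeta function** [Wa, Ch. 7], [AHR, §10]. For odd $p$, let $e=p-1$, and let $r$ be a positive integer that topologically generates $\mathbb Z_p^\times$. For $p=2$, let $e=2$ and $r=3$. There is a series $g\in\mathbb Z_p[[t]]$ such that
$$g(r^m-1)=b_m:=(1-p^{m-1})(r^m-1)\frac{B_m}{2m}$$
for all positive multiples $m$ of $e$. Here $B_m$ is the $m$th Bernoulli number.

The number $b_e$ is a $p$-adic unit, by von Staudt's theorem. So $g$ is invertible. By Weierstrass division, for any finite set of such $m$ there is a polynomial $G\in\mathbb Z_p[x]$ with $G(r^m)=1/b_m$ on that set.

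## 3. Comparison with a vector bundle

In this section $Y$ is connected and finite-dimensional. A K-theory Thom class $U_K$ of a spherical fibration on $Y$ has a *Todd class* $\tau$, defined by $\operatorname{ch}U_K=\tau U$.

Call $\tau\in1+\mathcal H^{>0}$ *admissible* if $\psi^a\tau/\tau\in1+I$ for all $a\in\mathbb Z_p^\times$. The admissible classes form a group containing $1+I$. Todd classes are admissible, by the Thom isomorphism. By changing $U_K$ we can multiply $\tau$ by any element of $1+I$.

For $V\in\widetilde K^0(Y)$, let $\tau(V)$ be the multiplicative class associated with $(e^x-1)/x$. It is pulled back from the Todd class of the standard Thom class of $MU$. It is therefore admissible, and
$$\log\tau(V)=\tfrac12\operatorname{ch}_1V+\sum_{m\ge2\text{ even}}\frac{B_m}{m}\operatorname{ch}_mV.\tag{1}$$

**Lemma 3.1.** *Let $\tau$ be admissible, and suppose $\log\tau=\sum t_m$ with $t_m=0$ unless $e\mid m$. Then*
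$$h=\sum_{e\mid m}\frac{2m}{B_m}t_m$$
*lies in $I$.*

*Proof.* Put $\rho=\psi^r\tau/\tau\in1+I$. Since $\rho^p/\psi^p\rho\in1+pI$, the element
$$\frac1p\log\frac{\rho^p}{\psi^p\rho}=\sum_m(1-p^{m-1})(r^m-1)t_m$$
lies in $I$. Applying the operator $G(\psi^r)$ from (F3) gives $h$. ∎

**Lemma 3.2.** *Let $p$ be odd, and let $f$ be a spherical fibration on $Y$ that has a K-theory Thom class. Then this class can be chosen so that $\tau=\tau(V)$ for some $V\in\widetilde K^0(Y)$.*

*Proof.* Put
$$\tau'=\Big(\prod_{\zeta^{p-1}=1}\psi^\zeta\tau\Big)^{1/(p-1)}.$$
Then $\tau'/\tau\in1+I$, so $\tau'$ is the Todd class of another Thom class. Its logarithm has components only for $e\mid m$. Apply Lemma 3.1 to $\tau'$, and choose $V$ with $\operatorname{ch}V=h/2$. Equation (1) gives $\tau(V)=\tau'$. ∎

At $p=2$ we cannot divide $h$ by $2$. We instead write it as the sum of a K-theory class and its complex conjugate. This uses the following condition.

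> $(*_d)$ The operation $Sq^2$ vanishes on $H^2$, and $\ker Sq^2=\operatorname{im}Sq^2$ in $H^{2m}$ for $2\le m<d$.

**Lemma 3.3.** *Let $p=2$ and let $d\ge3$ be odd. Suppose $Y$ is even, has dimension at most $2d$, and satisfies $(*_d)$. Then every spherical fibration on $Y$ has a K-theory Thom class with*
$$\tau=\tau(V)\,(1+b/2)$$
*for some $V\in\widetilde K^0(Y)$ and $b\in H^{2d}(Y;\mathbb Z_2)$.*

*Proof.* Write $\sigma=\psi^{-1}$. We first prove the following.

$(\dagger)$ *Let $2\le m<d$, and let $u\in F^m$ satisfy $u_{m+1}=0$. Then there is $v\in F^2$ with $v+(-1)^m\sigma v\equiv u\pmod{F^{m+1}}$.*

By (F1), $Sq^2$ kills the reduction of $u_m$. So $u_m\equiv Sq^2x\pmod2$ for some $x\in H^{2m-2}Y$, and we may take $x=0$ if $m=2$. Choose $v'\in F^{m-1}$ with $v'_{m-1}$ lifting $x$, taking $v'=0$ if $m=2$.

The element $v'+(-1)^m\sigma v'$ lies in $F^m$ and has leading component $2v'_m$. By (F1), $2v'_m\equiv u_m\pmod 2$. Choose $v''\in F^m$ with $2v''_m=u_m-2v'_m$. Then $v=v'+v''$ proves $(\dagger)$.

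*Step 1: remove the component of degree two.* A K-theory Thom class exists because $Y$ is even. Let $\tau$ be its Todd class. The class $2\tau_1$ is integral, since $(\sigma\tau/\tau)_1=-2\tau_1$. Choose $V_0$ with $\operatorname{ch}_1V_0=2\tau_1$. Then $\tau'=\tau/\tau(V_0)$ is admissible and $\tau'_1=0$.

*Step 2: remove the other odd components.* Write $\log\tau'=\sum t_m$, and put $c=\sigma\tau'/\tau'\in1+I$. Then
$$\log c=-2\sum_{m\text{ odd}}t_m.$$
If $c_m$ is the lowest nonzero component of $c-1$, it follows that $m$ is odd, $m\ge3$, and $c_{m+1}=0$.

If $m<d$, then $(\dagger)$ gives $v\in F^2$ with $v-\sigma v\equiv c-1\pmod{F^{m+1}}$. Multiply the Thom class by $1+v$. This preserves $\tau'_1=0$ and replaces $c$ by
$$c\Big(1-\frac{v-\sigma v}{1+v}\Big)\in1+F^{m+1}.$$
After finitely many steps, $c=1-b$ with $b\in F^d=H^{2d}(Y;\mathbb Z_2)$. Thus $\tau'=\tau_+(1+b/2)$, where $\log\tau_+$ has components only for even $m$. Since $1+b/2$ is admissible, so is $\tau_+$.

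*Step 3: realize $\tau_+$.* Lemma 3.1, applied to $\tau_+$, gives an element $h\in F^2$ with components only for even $m$. Subtracting an element $v+\sigma v$ preserves this property. Since $d$ is odd, repeated use of $(\dagger)$ gives $h=V_1+\sigma V_1$ with $V_1\in F^2$.

Then $\operatorname{ch}_1V_1=0$, and $\operatorname{ch}_mV_1=h_m/2$ for even $m$. So $\tau(V_1)=\tau_+$ by (1). Take $V=V_0+V_1$. ∎

**Proposition 3.4.** *Let $f$ be a spherical fibration on an even complex $Y$, with $H^0Y^f\ne0$. If $p=2$, assume the hypotheses of Lemma 3.3. Then there is $V\in\widetilde K^0(Y)$ such that every class $\theta U/U$, for $\theta\in A$, is a polynomial in the mod $p$ Chern classes of $V$.*

*Proof.* Since $Y$ is even, $f$ has a K-theory Thom class. Take $V$ from Lemma 3.2 or Lemma 3.3. For all $j$,
$$p^j\tau_{j(p-1)}\equiv p^j\tau(V)_{j(p-1)}\pmod p.$$
At $p=2$, the only difference between the two sides is $2^{d-1}b$, which occurs for $j=d$.

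Consider the map
$$H^*MU\to H^*Y^f,\qquad c\,U_{MU}\mapsto c(V)\,U\quad(c\in H^*BU).$$
By (F1), it sends $\chi(P^j)U_{MU}$ to $\chi(P^j)U$. By the Cartan formula, it commutes with every $\chi(P^j)$. It also commutes with $\beta$, which vanishes on both sides. These operations generate $A$, so the map is $A$-linear. ∎

## 4. Proof of Theorem A

**Theorem 4.1.** *Let $d=p^i-1$, where $i\ge2$ for odd $p$ and $i\ge3$ for $p=2$. Suppose $H^jX=0$ for all odd $j<2d$. If $p=2$, suppose also that $X$ satisfies $(*_d)$. Then $Q_iU=0$ for every spherical fibration $f$ on $X$ with $H^0X^f\neq0$.*

*Proof.* We have $Q_i=\pm(\beta\theta-\theta\beta)$ for a Milnor basis element $\theta$ of degree $2d$. Since $\beta U=0$, it suffices to show that $s=\theta U/U\in H^{2d}X$ satisfies $\beta s=0$.

Let $Y$ be the $2d$-skeleton of $X$. Restriction to $Y$ is an isomorphism on cohomology below degree $2d$, and it is injective in degree $2d$. So Proposition 3.4 applies to $Y$. It shows that $s|_Y$ is the reduction of a class $C\in H^{2d}(Y;\mathbb Z_p)$ that is a polynomial in the Chern classes of some $V$.

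Represent $C$ by a cellular cochain $\tilde s$ on $Y$, and regard $\tilde s$ as a cochain on $X$. On a $(2d+1)$-cell with attaching map $\varphi\colon S^{2d}\to Y$, the coboundary of $\tilde s$ takes the value $\langle\varphi^*C,[S^{2d}]\rangle$. This is a multiple of the Chern number $c_d(\varphi^*V)$, so it is divisible by $(d-1)!$ by (F2).

Our hypotheses give $d-1\ge2p$, so $p^2$ divides $(d-1)!$. Thus $\tilde s$ is a cocycle on $X$ modulo $p^2$. Its class modulo $p$ is $s$, because restriction to $Y$ is injective. Hence $\beta s=0$. ∎

Condition $(*_d)$ cannot be omitted. The space $BString$ has no odd cohomology below degree $15$, but $Q_3U\neq0$ in $H^*MString$. In our situation, however, the condition holds automatically.

**Lemma 4.2.** *Let $p=2$, and suppose $H^*X^f\cong H^*BP\langle n\rangle$ with $1\le n\le\infty$. Then $X$ satisfies $(*_d)$ for all finite $d\le2^{n+1}-1$.*

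*Proof.* Through degree $2(2^{n+1}-1)$, the map $\theta\mapsto\theta U$ identifies $H^*X^f$ with the quotient Hopf algebra $\bar A=A/(Sq^1)$. Put $w=Sq^2U/U$.

We first show that $w^2=0$. Otherwise $Sq^4U=w^2U$, since $\bar A^4$ is spanned by $Sq^4$. Then
$$Sq^4Sq^2U=Sq^4(wU)=w\,Sq^4U+w^2Sq^2U=2w^3U=0.$$
This is impossible, because $Sq^4Sq^2\ne0$ in $\bar A$. So $w^2=0$, and $Sq^2$ vanishes on $H^2X$.

All Steenrod operations of positive degree now kill $w$, so multiplication by $w$ is $A$-linear. If $xU=\theta U$, we get
$$(Sq^2x)U=Sq^2(xU)+wxU=(Sq^2\theta+\theta Sq^2)U.$$
Thus $Sq^2$ on $H^*X$ corresponds to the commutator with $Sq^2$ on $\bar A$.

The dual of $\bar A$ is $\mathbb F_2[t_1,t_2,\dots]$, where $t_i=\xi_i^2$. By Milnor's coproduct formula, the dual of the commutator is the derivation
$$t_1\mapsto0,\qquad t_i\mapsto t_{i-1}^2\quad(i\ge2).$$
This complex is the tensor product of $\mathbb F_2\{1,t_1\}$ with the Koszul resolution of $\mathbb F_2$ over $\mathbb F_2[t_1^2,t_2^2,\dots]$. Its homology lies in degrees $0$ and $2$, as required. ∎

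*Proof of Theorem A.* The module $H^*BP\langle n\rangle$ vanishes in odd degrees below $2p^{n+1}-1$, and $Q_{n+1}$ is nonzero on its generator. This contradicts Theorem 4.1 with $i=n+1$, using Lemma 4.2 when $p=2$. ∎

## 5. Proof of Theorem B

The map to $KU^\wedge_p$ is a K-theory Thom class. In particular, the monodromy of $f$ is trivial.

Fix $N$. Let $Z$ be the $N$-skeleton of $BP$, which has only even cells, and let $Y$ be the $(N+1)$-skeleton of $X$. The map $Z\to(X^f)^\wedge_p$ lifts to a map $q\colon Z\to(Y^f)^\wedge_p$. By Lemma 3.2, $f|_Y$ has a Thom class $U_K$ with Todd class $\tau(V)$. Define
$$\phi\colon H^*(MU;\mathbb Z_p)\to H^*(Z;\mathbb Z_p),\qquad \phi(c\,U_{MU})=q^*(c(V)U).$$

Given $c\in H^{2m}(BU;\mathbb Z_p)$, choose $\gamma\in K^0(BU)$ with $\operatorname{ch}\gamma=c+\text{higher terms}$. Let $u\in K^0(MU)$ be $\gamma$ times the standard Thom class. Since the Todd classes agree,
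$$\phi(\operatorname{ch}u)=\operatorname{ch}\,q^*(\gamma(V)U_K).$$
Applying (F1) on $MU$ and on $Z$ shows that the reduction of $\phi$ mod $p$ commutes with every $\chi(P^j)$. It is therefore $A$-linear.

The $A$-module $H^*Z$ is generated by its bottom class. So $\phi$ is surjective mod $p$, and hence surjective. Now $\phi$ factors through $H^*(Y^f;\mathbb Z_p)$, which equals $H^*(X^f;\mathbb Z_p)$ through degree $N$. Letting $N$ grow proves the first assertion.

Suppose next that $tmf^\wedge_p\simeq(X^f)^\wedge_p$. The unit and the fibre class both generate $\pi_0=\mathbb Z_p$, so we may rescale the equivalence to be unital. Let $X(4)$ be Ravenel's Thom spectrum over $\Omega SU(4)$. Then $R=tmf\wedge X(4)$ is a Thom spectrum at $p$, over $X\times\Omega SU(4)$.

The ring spectrum $R$ is complex orientable [Ho], so its completion receives a unital map from $BP$. It also has a unital map to $KU$, obtained from evaluation at the cusp $tmf\to KU$ and from $X(4)\to MU\to KU$. So $H^*(R;\mathbb Z_p)$ surjects onto $H^*(BP;\mathbb Z_p)$.

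But $R$ has finite type, and $\pi_*R\otimes\mathbb Q$ is polynomial on five generators. Its Betti numbers therefore grow polynomially, and those of $BP$ do not. This is a contradiction. ∎

## 6. Proof of Theorem C

By Theorem A, two cases remain.

### The case $n=\infty$

Here $H^*(X;\mathbb Z_p)$ is even, torsion-free and of finite type. Its Poincaré series is $\prod_{i\ge1}(1-t^{2(p^i-1)})^{-1}$.

By Borel's theorem, $H^*X$ is a tensor product of algebras $\mathbb F_p[a]$ and $\mathbb F_p[a]/(a^{p^k})$. Its Poincaré series is thus a product of factors $1+t^{2m}+\dots+t^{2(p-1)m}$, one for each nonzero power $a^{p^j}$, where $2m$ is the degree of that power. Such a factorization is unique, by induction on degree. Hence $H^*X$ is generated as a ring in degrees $2m$ with
$$m\in D=\{p^j(p^l-1):j\ge0,\ l\ge1\}.$$
By Nakayama's lemma, so is $H^*(X;\mathbb Z_p)$.

By Hopf's theorem, $H^*(X;\mathbb Z_p)[1/p]$ is polynomial, with one generator in each degree $2(p^i-1)$. Fix $d=p^i-1$. There is then a surjection $y\colon H^{2d}(X;\mathbb Z_p)\to\mathbb Z_p$ that kills decomposables.

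Let $Y$ be the $2d'$-skeleton of $X$, for some odd $d'>d$. Take $V$ from Proposition 3.4, using Lemma 4.2 if $p=2$. Since $H^*X^f$ is cyclic, the Chern classes of $V$ generate $H^*Y$ through degree $2d$. So $y(c_d(V))$ is a unit.

Define $\lambda\colon I\to\mathbb Q_p$ by $\lambda(u)=y(u_d)$. This functional kills $I^2$, is integral on $F^d$, and satisfies $\lambda\psi^r=r^d\lambda$. Moreover,
$$\lambda(V)=\pm\, y(c_d(V))/(d-1)!.$$

Put $J_m=I^2+F^m$. For $m<d$ we have $(\psi^r-r^m)J_m\subset J_{m+1}$, and $J_m=J_{m+1}$ if $m\notin D$. So the operator $\prod_{m\in D,\,m<d}(\psi^r-r^m)$ sends $V$ into $J_d$. Applying $\lambda$ gives
$$\nu((d-1)!)\le\sum_{m\in D,\ m<d}\nu(r^d-r^m).$$
The sum has at most $i^2$ terms, and each is at most $\nu(d-m)+2\le i+1$. The left side is at least $p^{i-1}-1$. For large $i$ this is a contradiction.

### The case $(p,n)=(2,1)$

The groups $H^2X$ and $H^4X$ are one-dimensional, and $H^1X=H^3X=H^5X=0$. Lift $w=Sq^2U/U$ to $c\in H^2(X;\mathbb Z_2)$. By Lemma 4.2, $c^2=2g$ for an integral class $g$.

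The H-space coproduct of $g$ is $g\otimes1+c\otimes c+1\otimes g$. So its reduction $\bar g$ is nonzero, and $\bar gU=Sq^4U$. It follows that
$$w\bar g\,U=Sq^4Sq^2U\neq0,\qquad(Sq^3\bar g)U=Sq^3Sq^4U=Sq^7U\ne0.$$
The last inequality holds because $Sq^7$ pairs nontrivially with the conjugate Milnor generator $\bar\xi_3\in H_*ku$.

Let $X'$ be the homotopy fibre of $c\colon X\to K(\mathbb Z_2,2)$. The fibre of $X'\to X$ has the mod 2 cohomology of a circle. The Gysin sequence shows that $H^5X'=0$ and that $H^7X\to H^7X'$ is injective.

On $X'$ we have $2g=0$, so $\bar g=Sq^1u$ for some $u\in H^3X'$. Then on $X'$,
$$Sq^3\bar g=Sq^3Sq^1u=Sq^2Sq^2u=0.$$
This contradicts the injectivity. ∎

## 7. Proof of Theorem D

The Hopkins–Mahowald theorem realizes $T=\emptyset$ over $\Omega^2S^3$, and $T=\{0\}$ over its universal cover.

Conversely, let $f$ be an H-map on a homotopy associative H-space $X$, with $H^*X^f\cong A_T$. The map $f$ lifts to the cover of $BGL_1(\mathbb S^\wedge_p)$ with fundamental group $1+p\mathbb Z_p$, and this cover is $p$-complete. So we may assume that $X$ is $p$-complete. All homology theories in this section are $p$-completed.

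### Step 1. The homology of $X$

Let $\phi\colon H_*X\to A_*$ be dual to $\theta\mapsto\theta U/U$. It is injective, and it is a ring map because $f$ is an H-map. Its image is generated by the classes $y_i$ for $i\ge1$ and $x_i$ for $i\notin T$, where
$$(x_i,y_i)=(\bar\tau_i,\bar\xi_i)\ \text{ for odd }p,\qquad(x_i,y_i)=(\bar\xi_{i+1},\bar\xi_i^2)\ \text{ for }p=2.$$
Bars denote conjugates of Milnor's generators. With $y_0=1$, the coproduct of $A_*$ is
$$\Delta y_i=\sum_ay_a\otimes y_{i-a}^{p^a},\qquad\Delta x_i=1\otimes x_i+\sum_ax_a\otimes y_{i-a}^{p^a}.\tag2$$
We identify $H_*X$ with its image, and we claim that these generators are primitive for the diagonal of $X$.

First, all $p$th powers vanish in $\widetilde H^*X$. Otherwise, take $z$ of least positive degree with $z^p\ne0$. Then $z$ is indecomposable and $z^p$ is primitive. Dually, $H_*X$ has a primitive in degree $|z|$ and an indecomposable in degree $p|z|$.

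By repeated use of [MM, 4.21], the degree of a primitive in $H_*X$ is a power of $p$ times the degree of an indecomposable. So two indecomposables would have degrees whose ratio is a positive power of $p$. This is impossible, since the degrees of the indecomposables have distinct prime-to-$p$ parts. Thus $p$th powers vanish, and $H_*X$ is primitively generated [MM, 4.20].

Next, if $u\in H_*X$ is primitive and $|\theta'|>0$, the Cartan formula gives
$$\langle\phi(u),\theta\theta'\rangle=\langle u,\theta(\theta'U/U)\rangle.\tag3$$
An admissible Steenrod monomial not of the form $\beta^\epsilon P^s$ can be written as $\theta\theta'$, with $\theta=\beta^\epsilon P^s$ and $0<|\theta'|<|\theta|$. By instability, $\theta$ kills all classes of degree $|\theta'|$. So $\phi(u)$ annihilates all such monomials.

The elements of $A_*$ with this property form a space of dimension at most one in each degree. The $x_i$ and $y_i$ have the property: in each term of (2) with both factors of positive degree, the left factor has the smaller degree. So a primitive in the degree of an algebra generator is a multiple of that generator. This proves the claim.

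Equations (2) and (3) now give the action of Steenrod operations on $H_*X$, up to signs:
$$Q_0x_i=y_i,\qquad Q_1x_i=y_{i-1}^p,\qquad Q_0y_i=Q_1y_i=0,\qquad P^1y_{i+1}=y_i^p.\tag4$$
In (4), $y_j$ is read as $0$ for $j\le0$.

### Step 2. Reduction to $0\in T$

Suppose $0\notin T$. Then $\pi_1X$ is a nonzero cyclic $\mathbb Z_p$-module. If it were finite, $H_2X$ would surject onto $H_2B\pi_1X\ne0$. But $H_2X=0$ for odd $p$. For $p=2$, it is spanned by the Pontryagin square $x_0^2$, which maps to zero.

So $\pi_1X=\mathbb Z_p$, and $S^1\times\widetilde X\to X$ is a mod $p$ homology equivalence, where $\widetilde X$ is the universal cover. The image of $H_*\widetilde X$ is the kernel of the cap product with the generator of $H^1X$. This kernel is the subalgebra generated by the $y_i$ and the remaining $x_i$. Hence $H^*\widetilde X^f\cong A_{T\cup\{0\}}$. We may therefore assume that $0\in T$ and that $X$ is simply connected.

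### Step 3. Connective K-homology

The ring $H_*X$ is free over $\mathbb F_p[y_1,y_2,\dots]$ on the square-free monomials in the $x_i$. Let $H_{(k)}$ be the part with $k$ factors $x_i$. By (4), $Q_0$ and $Q_1$ are Koszul differentials. The first is exact at $H_{(k)}$ for $k\ge1$, and the second is exact for $k\ge2$.

$(\ddagger)$ *If $k\ge1$ and $h\in H_{(k)}$ is killed by $Q_0$ and $Q_1$, then $h\in\operatorname{im}Q_0Q_1$.*

Write $h=Q_0h'$ with $h'\in H_{(k+1)}$. The class $Q_1h'\in H_{(k)}$ is killed by both operations and has smaller degree than $h$. By induction on degree, $Q_1h'=Q_1Q_0g$ for some $g\in H_{(k+2)}$. Then $h'-Q_0g=Q_1g'$ for some $g'$, and $h=Q_0Q_1g'$. This proves $(\ddagger)$.

The $Q_0$-homology is $\mathbb F_p[y_i:i\in T,\ i\geq 1]$, which is even. So all torsion in $H_*(X;\mathbb Z_p)$ is killed by $p$, and the odd-degree part injects into $H_*X$. Modulo torsion, $H_*(X;\mathbb Z_p)$ is spanned by monomials in integral lifts $\eta_i$ of the $y_i$. For $i\notin T$ we take $\eta_i$ to be an integral Bockstein, so that $p\eta_i=0$.

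Let $\ell$ be the Adams summand of $ku^\wedge_p$, with $\ell_*=\mathbb Z_p[v_1]$. Let $\rho\colon\ell_*X\to H_*X$ be the reduction. Its image is killed by $Q_0$ and $Q_1$. The connecting map $\partial\colon H\mathbb Z_p\to\Sigma^{2p-1}\ell$ satisfies $v_1\partial=0$, and $\rho\partial$ is $Q_1$ up to a unit. So every element of $\operatorname{im}Q_0Q_1$ lifts to an element of $\ell_*X$ killed by $v_1$.

Let $z\in\ell_*X$ have odd degree. By $(\ddagger)$, it is the sum of an element killed by $v_1$ and an element of $\ker\rho$. The latter vanishes in integral homology, so it is a multiple of $v_1$. Induction on degree gives $v_1\ell_{\rm odd}X=0$. It follows that $\rho$ is injective in odd degrees. Since $Q_1y_i=0$, we get $\partial\eta_i=0$. So $\eta_i$ lifts to a reduced class $z_i\in\ell_*X$.

Now let $z$ have even degree. By $(\ddagger)$, we can make $\rho z=0$ by subtracting a polynomial in the $z_i$ and an element killed by $v_1$. The image of $z$ in integral homology is then divisible by $p$, so it is a polynomial in the $\eta_i$. After subtracting another polynomial, $z$ is divisible by $v_1$. By induction on degree:

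> (5) Modulo elements killed by $v_1$, the ring $\ell_*X$ is generated over $\mathbb Z_p[v_1]$ by the $z_i$.

### Step 4. Adams operations

The last step follows the pattern of Adams and Atiyah [AA]. Suppose $n\in T$ with $n\geq 1$. Put $d=p^n-1$ and $d'=p^{n+1}-1=pd+p-1$.

The Hopf algebra $H_*(X;\mathbb Z_p)[1/p]$ is the enveloping algebra of its primitives. By its Poincaré series, these have one basis element in each degree $2(p^i-1)$ with $i\in T$, $i\geq 1$. All brackets vanish for degree reasons. So the algebra is polynomial, and $\eta_n$ is indecomposable. Let $a\in H^{2d}(X;\mathbb Z_p)[1/p]$ be the primitive class with $\langle a,\eta_n\rangle=1$. By (5),
$$\langle a,\operatorname{ch}z\rangle\in\mathbb Z_p\qquad\text{for all }z\in\ell_mX\text{ with }m<2d'.\tag6$$

Since $X$ is rationally a product of Eilenberg–MacLane spaces, the arithmetic square shows that it is the $p$-completion of a simply connected complex of finite type. Let $Y$ be the $2d'$-skeleton of that complex. Then $K_0Y=ku_{2d'}Y$ contains $ku_{2d'-2}Y$, and the quotient embeds in the free module $H_{2d'}(Y;\mathbb Z_p)$.

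By (6), $a$ defines an integral functional on $ku_{2d'-2}Y$. This functional extends to $K_0Y$. By the universal coefficient theorem, there is $\alpha\in K^0Y$ with
$$\operatorname{ch}\alpha=a+b,\qquad|b|=2d'.$$
Lift $z_{n+1}$ to $z\in\ell_{2d'}Y$, and put $c=\langle a,\operatorname{ch}z\rangle\in\mathbb Q_p$.

We claim that $\langle\alpha^p,z\rangle$ is a unit. We have $\operatorname{ch}\alpha^p=a^p$. By (F1) and (4), $p$ times the component of $\operatorname{ch}z$ in degree $2pd$ comes from an integral class reducing to $\pm y_n^p$. Since $a$ is primitive, $a^p/p$ takes the value $(p-1)!$ on $\eta_n^p$, and it vanishes on all other monomials in the $\eta_i$. This proves the claim.

For every positive integer $k$,
$$\langle\psi^k\alpha-k^{d'}\alpha,z\rangle=(k^d-k^{d'})c\in\mathbb Z_p.$$
Taking $k=p$ and using $\psi^p\alpha\equiv\alpha^p\pmod p$, we find $\nu(c)=-d$. Taking $k=r$ then gives
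$$p^n-1\le\nu\big(r^{p^n(p-1)}-1\big)\le n+2.$$
This holds for every positive $n\in T$, so $T$ is finite.

Suppose $T\ne\{0\}$, and take $n=\max T$. Then $p\eta_{n+1}=0$, so $pz_{n+1}$ is divisible by $v_1$. By (6), $pc\in\mathbb Z_p$, and so $d\le1$. Hence $p=2$ and $T=\{0,1\}$, which Theorem C excludes. ∎
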